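\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\Step}[1]{\smallbreak\noindent\textit{Step #1.}\ }
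\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ccurl}{curlcurl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}

\title{The energy scaling behavior of $\cA$-free two-well problems\\ in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scaling of singularly perturbed two-well energies with Dirichlet data for all constant rank differential operators, in every dimension $d\ge2$ and in every bounded Lipschitz domain. The wells and the boundary data need not be compatible. If the phases mix, the minimal energy exceeds the relaxed energy by an amount of order $\eps^{2L/(2L+1)}$, where $2L$ is the largest multiplicity of a zero of an explicit Fourier multiplier. In linearized elasticity the exponent is $4/5$ if the wells differ by a multiple of a proper orthogonal projection, and $2/3$ for all other differences except multiples of the identity. If the multiplier vanishes identically, the answer depends on the domain. The excess is of order $\eps$ in a class that contains all convex, polyhedral and $C^{1,\alpha}$ Lipschitz domains. In general it is at most $\eps|\log\eps|^{\kappa_d+o(1)}$, where $\kappa_2=3/4$ and $\kappa_d=1-1/d$ for $d\geq3$. We construct a Lipschitz domain in which this rate is attained.
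\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A clamped shape-memory alloy can lower its elastic energy by mixing variants of martensite, but it has to pay for the interfaces between them. The way in which the minimal energy depends on the cost of interfaces reflects the geometry of the mixture. We study this dependence for two variants.

\subsection{The geometrically linear two-well problem}

Given two strains $a_0,a_1\in\R^{d\times d}_{sym}$, one minimizes
\begin{equation}\label{eq:model}
\int_\Omega|\nabla^{sym}v-\chi|^2\,dx+\eps\|\nabla\chi\|_{TV(\Omega)}
\end{equation}
over phase arrangements $\chi\in BV(\Omega;\{a_0,a_1\})$ and displacements with $v(x)=Fx$ on $\del\Omega$. Kohn \cite{Koh91} computed the infimum for $\eps=0$. For compatible data it vanishes, and the next order in the plane is $\eps^{2/3}$ or $\eps^{4/5}$ \cite{KM94,CC15}.

Piemontese-Fischer \cite[Theorems 1.12 and 1.13]{PF25} showed that these exponents persist for incompatible data once the relaxed energy is subtracted. He also treated gradients and divergence-free fields. His upper and lower bounds match when $d=2$, the domain is a square aligned with an optimal lamination direction, and not all directions are optimal. For general differential constraints, \cite{RRTT23,PF25} give lower bounds when the optimal directions lie in finitely many proper subspaces. Matching upper bounds are posed as an open problem in \cite{RRTT23}. Our aim is to remove all of these restrictions.

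\subsection{Formulation in the \texorpdfstring{$\cA$}{A}-free framework}

Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain. Let $X,Y$ be finite-dimensional real inner product spaces. Let $\cA=\bA(\del)$, where the symbol $\bA$ is a homogeneous polynomial of positive degree with values in $\operatorname{Lin}(X;Y)$. We assume that
\begin{equation}\label{eq:hyp}
\operatorname{rank}\bA(\xi)\text{ is constant on }\R^d\setminus\{0\},\qquad I_\cA:=\bigcap_{\xi\ne0}\ker\bA(\xi)=\{0\}.
\end{equation}
The second condition is only a normalization; see Remark~\ref{rmk:hyp}. Fix $F\in X$ and $\cK=\{a_0,a_1\}\subset X$ with $a:=a_1-a_0\neq0$. We call $w\in L^2(\R^d;X)$ \emph{admissible} if $\cA w=0$ in $\R^d$ and $w=0$ outside $\Omega$. The minimal energy is
\[
E_\eps(F,\cK):=\inf\Big\{\int_\Omega|F+w-\chi|^2dx+\eps\|\nabla\chi\|_{TV(\Omega)}:\ w\text{ admissible},\ \chi\in BV(\Omega;\cK)\Big\},
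\]
and our object of study is
\[
\cE(\eps):=E_\eps(F,\cK)-E_0(F,\cK).
\]
The \emph{model operators} are the row-wise $\curl$ and $\Div$ on $\R^{d\times d}$, and the Saint-Venant operator $\ccurl$ on $\R^{d\times d}_{sym}$. They satisfy \eqref{eq:hyp}, and the last one corresponds to \eqref{eq:model}; see Remark~\ref{rmk:dirichlet}.

Let $\PP(\xi)$ be the orthogonal projection onto $\ker\bA(\xi)$. Following \cite{Koh91,PF25}, we put
\begin{gather*}
g:=\max_{|\xi|=1}|\PP(\xi)a|^2,\qquad h:=|a|^2-g,\qquad p(\xi):=g-|\PP(\xi)a|^2,\\
H(t):=|F-a_0-ta|^2+t(1-t)h .
\end{gather*}
We say that \emph{the phases mix} if the minimum of $H$ over $[0,1]$ is not attained at an endpoint. Since $H$ is quadratic with leading coefficient $g$, we then have $g>0$, and the minimizer $\theta\in(0,1)$ is unique.

The multiplier $p$ is nonnegative, even, zero-homogeneous and real analytic on $\R^d\setminus\{0\}$; see Lemma~\ref{lem:rational}. Its zeros are the optimal lamination directions.

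\begin{definition}[Multiplicity]
The order of a zero $\xi\ne0$ of $p$ is the least $|\alpha|$ with $\del^\alpha p(\xi)\ne0$. If $p\not\equiv0$, we denote by $2L$ the largest order of a zero. If $p\equiv0$, we set $L=\infty$ and call the wells equicompatible.
\end{definition}

For $p\not\equiv0$ the orders are even because $p\geq0$, and they are bounded by Lemma~\ref{lem:rational}. So $L$ is then a positive integer.

\subsection{Scaling laws}

We say that the Lipschitz domain $\Omega$ is \emph{of class $H^{1+s}$} if its boundary is covered by charts whose Lipschitz graph functions also belong to $H^{1+s}(\R^{d-1})$. For $s=0$ this is no restriction. Convex domains, Lipschitz polyhedra and $C^{1,\alpha}$ domains are of class $H^{1+s}$ for some $s>0$. Finally, let
\[
\kappa_2:=\frac34,\qquad\kappa_d:=1-\frac1d\quad\text{for }d\ge3 .
\]

\begin{theorem}[Scaling of $\cA$-free two-well energies]\label{thm:main}
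Assume \eqref{eq:hyp}. The following statements hold for all sufficiently small $\eps>0$, with positive constants independent of $\eps$.
\begin{enumerate}
\item (Pure phase) If the phases do not mix, then $\cE(\eps)=0$.
\item (Finite multiplicity) If the phases mix and $L<\infty$, then
\[
c\,\eps^{\frac{2L}{2L+1}}\le\cE(\eps)\le C\eps^{\frac{2L}{2L+1}} .
\]
\item (Equicompatible wells) If the phases mix and $L=\infty$, then for every $\kappa>\kappa_d$
\[
c\,\eps\le\cE(\eps)\le C_\kappa\,\eps|\log\eps|^{\kappa}.
\]
For $d=2$ one may take $\kappa=\kappa_2$.
\item (Equicompatible wells, slightly smoother boundary) If, in case (iii), $\Omega$ is of class $H^{1+s}$ for some $s>0$, then $c\,\eps\le\cE(\eps)\le C\eps$. Moreover, $E_0(F,\cK)$ is attained by a phase arrangement with finite surface energy.
\end{enumerate}
\end{theorem}

For the model operators the multiplicity is explicit in every dimension.

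\begin{theorem}[The model problems]\label{thm:models}\leavevmode
\begin{enumerate}
\item For $\cA\in\{\curl,\Div\}$, we have $L=\infty$ if $a\in\R O(d)$, and $L=1$ otherwise.
\item For $\cA=\ccurl$, we have $L=\infty$ if $a\in\R I_d$. We have $L=2$ if $a$ is a multiple of an orthogonal projection of rank between $1$ and $d-1$. In all other cases $L=1$.
\end{enumerate}
\end{theorem}

Thus, in contrast to the planar case, incompatible strains such as those with $a=\diag(1,1,0)$ can give the law $\eps^{4/5}$.

Letting $L\to\infty$ in Theorem~\ref{thm:main}\,(ii), one might expect the law $\eps$ for equicompatible wells in every Lipschitz domain. This is false, and the exponent $\kappa_d$ cannot be lowered.

\begin{theorem}[Optimality of the logarithmic exponent]\label{thm:rough}
For every $d\ge2$ there is a bounded Lipschitz domain $\Omega\subset\R^d$ with the following property. If $\cA$ is a model operator, the wells are equicompatible and the phases mix, then
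\[
\cE(\eps)=\eps\,|\log\eps|^{\kappa_d+o(1)}\qquad\text{as }\eps\to0 .
\]
In particular, no phase arrangement with finite surface energy attains $E_0(F,\cK)$.
\end{theorem}

We do not identify the $o(1)$ term, and we do not decide whether $\kappa=\kappa_d$ is allowed in Theorem~\ref{thm:main}\,(iii) for $d\ge3$.

\begin{remark}
The maximal vanishing order used in \cite{RRTT23,PF25} is the least $l$ such that $p\ge c\dist^{2l}(\cdot,\{p=0\})$ on the sphere. It can exceed $L$, and then it does not give the true exponent. For $\ccurl$ and $a=\diag(2,1,0)$, formula \eqref{eq:pcc} below reads $p=2\xi_2^2+(\xi_2^2+2\xi_3^2)^2$. Here $l=2$, so \cite[Theorem 4.4]{PF25} gives the lower bound $\eps^{4/5}$, while $\cE(\eps)\sim\eps^{2/3}$.
\end{remark}

\begin{remark}[On the hypotheses]\label{rmk:hyp}
If $I_\cA\neq\{0\}$, the $I_\cA$-component of $w$ is unconstrained in $\Omega$. Minimizing over it replaces $X$ by $I_\cA^\perp$ and the data by their projections. This multiplies the surface energy by a constant, or gives $\cE=0$ if the projected wells coincide. The rank condition, on the other hand, cannot simply be dropped: for $\cA=\del_1$ on scalar functions, only $w=0$ is admissible and $\cE=0$ for all data.
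\end{remark}

\subsection{Relation to the literature}

The closest works are \cite{PF25}, whose setting we adopt, and \cite{RRT23,RRTT23}. The exponents $2L/(2L+1)$ were found by Rai\c t\u a, R\"uland, Tissot and Tribuzio \cite{RRTT23}. They proved matching upper bounds for symmetrized derivatives in the unit square, for particular compatible wells and $\theta=1/2$. Conti and Misiats \cite{CM26} recently studied two compatible linear strains in general domains, and we claim no novelty for that case.

For equicompatible wells, the lower bound $c\eps$ is noted in \cite{PF25}, and coated spheres \cite{HS62} are classical exact microstructures for the model problems in a ball. Further work on this case is announced in \cite{PF25}, and a manuscript entitled \emph{A degenerate two-well problem related to quadrature domains and Hele-Shaw flows} is cited in \cite{HMR26}. We have not had access to it. It may overlap with our results on equicompatible wells for the model operators.

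Several of our tools come from elsewhere. The Fourier representation of the energy goes back to \cite{Koh91}, and polynomial potentials for constant rank operators to \cite{Rai19}. Our lower bound splits frequencies as in \cite{KKO13,RRTT23}, but it controls the low frequencies by the Logvinenko--Sereda theorem. Section~\ref{sec:branch} uses the period doubling of \cite{KM94,CC15}, with a unit cell that has many vanishing moments. Proposition~\ref{prop:sharp} is a nonlinear version of the sampling argument behind the atomic decomposition of Coifman and Rochberg \cite{CR80}. Lemma~\ref{lem:dist} is the well-known regularized graph parametrization used, for instance, in \cite{Dah86}. The flatness coefficients and multiscale graphs in Sections~\ref{sec:equi} and~\ref{sec:rough} are in the spirit of Jones' $\beta$-numbers \cite{Jon90}.

\subsection{Outline of the article}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:excess} rewrites $\cE(\eps)$ in Fourier variables. Section~\ref{sec:lower} contains the lower bounds of Theorem~\ref{thm:main} and the proof of Theorem~\ref{thm:models}. The upper bounds are proved in Section~\ref{sec:branch} for $L<\infty$ and in Section~\ref{sec:equi} for $L=\infty$. Section~\ref{sec:rough} is devoted to Theorem~\ref{thm:rough}.

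\section{Notation}\label{sec:notation}

\begin{itemize}
\item We set $n:=d-1$ and $\sigma:=(d-1)/d$. Constants $c,C>0$ may depend on $\cA,\Omega,F,\cK$ and on parameters that have been fixed, but never on $\eps$. We write $y\sim z$ if $cy\le z\le Cy$.
\item Functions on $\Omega$ are extended by zero. The norm of $L^2(\R^d)$ is $\|\cdot\|$, and the Fourier transform is unitary. $\Per(A)$ is the perimeter in $\R^d$, and $\Per(A;\Omega)$ is the relative perimeter.
\item We write $\delta(x):=\dist(x,\del\Omega)$ for $x\in\Omega$. By $\cW$ we denote a Whitney decomposition of $\Omega$ into dyadic cubes with $\diam Q\le\dist(Q,\del\Omega)\le4\diam Q$. A cube $Q$ has center $x_Q$ and side $\ell_Q$, and $Q^*$ is its $\ell_Q/8$-neighborhood. The sets $Q^*$ have bounded overlap, and $\delta\sim\ell_Q$ on $Q^*$.
\item Since $\Omega$ is Lipschitz, for all $t>0$ we have
\begin{equation}\label{eq:whitney}
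|\{x\in\Omega:\delta(x)<t\}|\le Ct,\qquad\#\{Q\in\cW:\ell_Q=t\}\le Ct^{-n}.
\end{equation}
\end{itemize}

\section{The excess over the relaxed energy}\label{sec:excess}

We first recall why the projection is a rational function; compare \cite{Rai19}.

\begin{lemma}\label{lem:rational}
There are homogeneous polynomials $D:\R^d\to\R$ and $q:\R^d\to X$ of the same even degree $m\ge2$ such that $D(\xi)>0$ and $\PP(\xi)a=q(\xi)/D(\xi)$ for $\xi\ne0$. Consequently $p=P/D$, where $P:=gD-(q,a)$.
\end{lemma}

\begin{proof}
The operator $B(\xi):=\bA(\xi)^T\bA(\xi)$ is positive semidefinite and has constant rank $r\ge1$. Hence $\pi(\lambda,\xi):=\lambda^{r-\dim X}\det(\lambda+B(\xi))$ is a polynomial. It equals $\prod_i(\lambda+\mu_i)$, where the $\mu_i$ are the positive eigenvalues of $B(\xi)$. Take $D(\xi):=\pi(0,\xi)$. Testing on eigenvectors gives $\pi(-B(\xi),\xi)=D(\xi)\PP(\xi)$.
\end{proof}

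For $f\in L^2(\R^d)$, define $Tf\in L^2(\R^d;X)$ by $\widehat{Tf}(\xi):=\hat f(\xi)\PP(\xi)a$. Then
\begin{equation}\label{eq:T}
\|Tf\|\le|a|\|f\|,\qquad\cA Tf=0,\qquad T(D(\del)\phi)=q(\del)\phi\quad\text{for }\phi\in H^m(\R^d).
\end{equation}
We also introduce the nonnegative quadratic form
\[
\cJ(w,f):=\|w-Tf\|^2+\int_{\R^d}p\,|\hat f|^2d\xi .
\]

\begin{lemma}\label{lem:excess}
Let $w$ be admissible, $A\subset\Omega$ measurable and $t\in[0,1]$. With $\chi=a_0+\one_Aa$ and $f=\one_A-t\one_\Omega$, we have
\begin{equation}\label{eq:identity}
\int_\Omega|F+w-\chi|^2dx=|\Omega|H(t)+H'(t)\int_\Omega f\,dx+\cJ(w,f).
\end{equation}
In particular, the left-hand side is at least $|\Omega|H(|A|/|\Omega|)$.
\end{lemma}

\begin{proof}
The function $\hat w$ is continuous, and $\bA(\xi)\hat w(\lambda\xi)=0$ for all $\lambda>0$. Letting $\lambda\to0$ gives $\int w\,dx\in I_\cA=\{0\}$. So the left-hand side of \eqref{eq:identity} equals
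\[
|\Omega||F-a_0-ta|^2-2(F-a_0-ta,a)\int_\Omega f\,dx+\|w-fa\|^2 .
\]
Since $\hat w=\PP\hat w$ and $|a-\PP a|^2=h+p$, Plancherel's theorem gives $\|w-fa\|^2=\cJ(w,f)+h\|f\|^2$. Now insert $f^2=t(1-t)+(1-2t)f$, which holds in $\Omega$. For the last claim take $t=|A|/|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
By Lemma~\ref{lem:excess}, $E_\eps(F,\cK)\ge|\Omega|\min_{[0,1]}H$ for all $\eps\ge0$. If the minimum is attained at $j\in\{0,1\}$, then $w=0$ and $\chi=a_j$ give equality.
\end{proof}

From now on the phases mix, and we write $f_A:=\one_A-\theta\one_\Omega$. Since $H'(\theta)=0$, Lemma~\ref{lem:excess} gives
\begin{equation}\label{eq:reduced}
E_\eps(F,\cK)-|\Omega|H(\theta)=\inf\big\{\cJ(w,f_A)+\eps|a|\Per(A;\Omega)\big\},
\end{equation}
where $w$ is admissible and $A\subset\Omega$ has finite perimeter. All estimates below are proved for the right-hand side of \eqref{eq:reduced}. The upper bounds show that it tends to zero with $\eps$. Hence $E_0(F,\cK)=|\Omega|H(\theta)$, as in \cite{Koh91,PF25}, and \eqref{eq:reduced} is a formula for $\cE(\eps)$.

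\section{Lower bounds for singularly perturbed two-well energies}\label{sec:lower}

\subsection{The general lower bound}

We use the following case of the Logvinenko--Sereda theorem.

\begin{proposition}[\cite{LS74,Kov01}]\label{prop:LS}
Let $G\subset\R^d$ be measurable with $|G\cap(\xi+[0,1]^d)|\ge\frac12$ for all $\xi\in\R^d$. Then there is $C$ such that $\|f\|^2\le C\int_G|\hat f|^2d\xi$ for all $f\in L^2(\R^d)$ that vanish outside the bounded set $\Omega$.
\end{proposition}

The next lemma provides such a set. It needs no information on the geometry of $\{p=0\}$.

\begin{lemma}\label{lem:thick}
If $L<\infty$ and $c>0$ is small, then $G:=\{\xi\ne0:p(\xi)\ge c(1+|\xi|)^{-2L}\}$ satisfies the assumption of Proposition~\ref{prop:LS}.
\end{lemma}

\begin{proof}
Away from the origin, $p$ and $P$ have the same zeros with the same orders. So $\sum_{|\alpha|\le2L}|\del^\alpha P|$ has a positive minimum on the unit sphere. Moreover, some derivative of $P$ of order $m$ is a nonzero constant. By homogeneity,
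\[
\Sigma(\xi):=\sum_{|\alpha|\le m}|\del^\alpha P(\xi)|\ge c(1+|\xi|)^{m-2L}\qquad\text{for all }\xi\in\R^d .
\]
Polynomials of degree at most $m$ form a finite-dimensional space, and each nonzero one vanishes only on a null set. By compactness of the unit sphere in this space, there is $c_0>0$, independent of $\xi$, such that $P(\xi+\zeta)\ge c_0\Sigma(\xi)$ for a set of $\zeta\in[0,1]^d$ of measure at least $\frac12$. Since $D(\xi+\zeta)\le C(1+|\xi|)^m$, the claim follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Fix a competitor $(w,A)$ in \eqref{eq:reduced} and write $f=f_A$.

\Step{1: Finite multiplicity}
Let $N\ge1$. For $|\xi|>N$, the mean of $|e^{i\xi\cdot y}-1|^2$ over $\{|y|<1/N\}$ is bounded below. Also $\|f(\cdot+y)-f\|^2\le|y|\,\|\nabla f\|_{TV(\R^d)}$. Therefore
\[
\int_{|\xi|>N}|\hat f|^2d\xi\le\frac CN\big(\Per(A;\Omega)+1\big).
\]
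As $|f|\ge\min\{\theta,1-\theta\}$ in $\Omega$, Proposition~\ref{prop:LS} and Lemma~\ref{lem:thick} yield
\[
c\le\int_G|\hat f|^2d\xi\le CN^{2L}\cJ(w,f)+\frac CN\Per(A;\Omega)+\frac CN .
\]
Choose $N=\eps^{-1/(2L+1)}$. For small $\eps$ the last term can be absorbed. Dividing by $N^{2L}$ gives $\cJ(w,f)+\eps\Per(A;\Omega)\ge c\eps^{2L/(2L+1)}$.

\Step{2: Equicompatible wells}
Let $t=|A|/|\Omega|$. By Lemma~\ref{lem:excess},
\[
\cJ(w,f)\ge|\Omega|(H(t)-H(\theta))=g|\Omega|(t-\theta)^2 .
\]
If $|t-\theta|\ge\frac12\min\{\theta,1-\theta\}$, this is at least $c$. Otherwise the relative isoperimetric inequality gives $\Per(A;\Omega)\ge c$.
\end{proof}

\subsection{Application to the model problems}

For $|\xi|=1$, the projections are \cite[Section 4.2]{PF25}
\begin{equation}\label{eq:proj}
\PP(\xi)a=\begin{cases}(a\xi)\otimes\xi&\text{for }\curl,\\ a-(a\xi)\otimes\xi&\text{for }\Div,\\ (2a\xi-(a\xi,\xi)\xi)\odot\xi&\text{for }\ccurl,\end{cases}
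\end{equation}
where $b\odot\xi=\frac12(b\otimes\xi+\xi\otimes b)$.

\begin{proof}[Proof of Theorem~\ref{thm:models}]
We work on the unit sphere. Note that a nonzero positive semidefinite quadratic form has order exactly two at each of its zeros.

For $\curl$ and $\Div$ we have $p=\lambda_{max}(a^Ta)-|a\xi|^2$ and $p=|a\xi|^2-\lambda_{min}(a^Ta)$, respectively. Both are restrictions of positive semidefinite quadratic forms. They vanish identically if and only if $a\in\R O(d)$. This proves (i).

For $\ccurl$ we have $|\PP(\xi)a|^2=2|a\xi|^2-(a\xi,\xi)^2$. Let $\lambda_+$ and $\lambda_-$ be the largest and the smallest element of $\operatorname{spec}(a)\cup\{0\}$. The matrix $B:=(\lambda_+-a)(a-\lambda_-)$ is positive semidefinite. Expanding shows that
\begin{equation}\label{eq:pcc}
\lambda_+^2+\lambda_-^2-|\PP(\xi)a|^2=2(B\xi,\xi)+\big((a\xi,\xi)-\lambda_+-\lambda_-\big)^2 .
\end{equation}
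In both cases below the right-hand side has a zero, so it equals $p$.

Suppose that $a$ is indefinite. The zeros are the unit vectors in $\ker(a-\lambda_+)\oplus\ker(a-\lambda_-)$ with $(a\xi,\xi)=\lambda_++\lambda_-$. This value lies strictly between $\lambda_-$ and $\lambda_+$. So zeros exist, and none of them is an eigenvector of $a$. The tangential gradient of $(a\xi,\xi)$ is therefore nonzero at every zero, and $L=1$.

Suppose that $a$ is semidefinite, say $\lambda_-=0<\lambda_+$. The zeros are the unit vectors in $\ker(a-\lambda_+)$. If $B\ne0$, the first term in \eqref{eq:pcc} gives $L=1$. Finally, $B=0$ if and only if $a=\lambda_+\Pi$ for an orthogonal projection $\Pi$. In that case $p=\lambda_+^2|\xi-\Pi\xi|^4$, so $L=2$ unless $\Pi=I_d$.
\end{proof}

\begin{remark}\label{rmk:dirichlet}
Any pair $(D,q)$ as in Lemma~\ref{lem:rational} can be used below. By \eqref{eq:proj} we may take $D=|\xi|^2$ for $\curl$ and $D=|\xi|^4$ for $\ccurl$. All our competitors have the form $w=q(\del)\phi$ with $\phi\in H^m_0(\Omega)$. They are then gradients, respectively symmetrized gradients, of maps in $H^1_0(\Omega;\R^d)$. So the results also hold in the displacement formulation \eqref{eq:model}, even if $\del\Omega$ is disconnected.
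\end{remark}

\section{Upper bounds for finite multiplicity}\label{sec:branch}

Let $L<\infty$. After rotating the independent variables, we may assume that $e_1$ is a zero of $p$ of order $2L$. In this section we write $x=(x_1,x')$, and likewise for frequencies and multi-indices.

\subsection{Reduction to a scalar potential}

Let $M:=m+L-1$. For $\phi\in H^M(\R^d)$, set
\[
[\phi]^2:=\sum_{|\alpha|=M,\ |\alpha'|\ge L}\|\del^\alpha\phi\|^2 .
\]

\begin{lemma}\label{lem:corrector}
Let $\phi\in H^M(\R^d)$ have compact support in $\Omega$. Then there is an admissible $w$ such that $\cJ(w,f)\le C\|f-\del_1^M\phi\|^2+C[\phi]^2$ for all $f\in L^2(\R^d)$.
\end{lemma}

\begin{proof}
Let $R_0$ be the Taylor polynomial of degree $L-1$ of $\xi'\mapsto1/D(1,\xi')$ at the origin. Then $R(\xi):=\xi_1^{L-1}R_0(\xi'/\xi_1)$ is a homogeneous polynomial of degree $L-1$. Every monomial of $DR-\xi_1^M$ has total degree $M$ and degree at least $L$ in $\xi'$. By \eqref{eq:T}, the field
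\[
w:=q(\del)R(\del)\phi=T\big((DR)(\del)\phi\big)
\]
is admissible, and $\|w-T\del_1^M\phi\|\le C[\phi]$.

Since $p$ vanishes to order $2L$ at $\pm e_1$, we have $p(\xi)\le C|\xi'|^{2L}/|\xi|^{2L}$. Hence $\int p\,\xi_1^{2M}|\hat\phi|^2d\xi\le C[\phi]^2$, and so $\cJ(w,\del_1^M\phi)\le C[\phi]^2$. The claim follows because $T$ and $p$ are bounded.
\end{proof}

\subsection{A branching construction with vanishing moments}

The unit cell comes from the classical optimality condition for best $L^1$ approximation.

\begin{lemma}[Unit cell]\label{lem:cell}
There is a step function $f_*:(0,1)\to\{-\theta,1-\theta\}$ with $\int_0^1t^kf_*(t)\,dt=0$ for $0\le k<M$.
\end{lemma}

\begin{proof}
The functional $\int_0^1\big((1-\theta)\pi_++\theta\pi_-\big)dt$ is continuous and coercive on the monic polynomials $\pi$ of degree $M$. A minimizer has finitely many zeros, so we may differentiate in the direction $t^k$. This gives the claim for $f_*=\one_{\{\pi>0\}}-\theta$.
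\end{proof}

Extend $f_*$ by zero and write it as a finite sum $\sum_ic_i\one_{(t_i,\infty)}$ with $t_i\in[0,1]$. For $y\le z$, let
\[
\Phi_{y,z}(t):=\frac1{M!}\sum_ic_i\big(t-y-t_i(z-y)\big)_+^M .
\]
For $y<z$ this is the $M$-fold primitive of $f_*(\frac{t-y}{z-y})$, and it vanishes outside $[y,z]$ by Lemma~\ref{lem:cell}. Also $\Phi_{y,y}=0$. A cell can therefore be split at any point without affecting its neighbors. We use this to define
\[
\Psi(t,s):=\sum_{k\in\mathbb Z}\big(\Phi_{k,k+s/2}(t)+\Phi_{k+s/2,k+1}(t)\big),\qquad t\in\R,\ s\in[0,1].
\]
By construction,
\begin{equation}\label{eq:doubling}
\del_t^M\Psi\in\{-\theta,1-\theta\}\ \text{a.e.},\qquad\Psi(t,1)=2^{-M}\Psi(2t,0).
\end{equation}

\begin{proposition}[Branching construction]\label{prop:branch}
Let $Q$ be an axis-parallel cube of side $\ell$, and let $N\ge1$ be an integer. There are a set $A\subset Q$ and a function $\phi\in W^{M,\infty}(\R^d)$ vanishing outside $Q$ such that
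\[
\|\one_A-\theta\one_Q-\del_1^M\phi\|^2+[\phi]^2\le C\ell^dN^{-2L},\qquad\Per(A)\le C\ell^nN .
\]
\end{proposition}

\begin{proof}
By scaling we may take $Q=(0,1)\times Q'$ with $Q'=(0,1)^n$.

\Step{1: Construction}
Choose $\tau<\frac12$ so close to $\frac12$ that $\tau<(2\tau)^{2L}$. Let $l_j:=2^{-j}/N$, and let $J\ge0$ be the largest index with $l_J\le\tau^J$. Then $l_j\le\tau^j$ for $j\le J$, and $l_J\sim\tau^J$. With $\delta'(x'):=\dist(x',\del Q')$, we divide $Q'$ into the layers
\[
Z_j:=\{\tau^{j+1}\le\delta'<\tau^j\}\quad(0\le j<J),\qquad Z_J:=\{\delta'<\tau^J\}.
\]
They satisfy $|Z_j|\le C\tau^j$. Fix a smooth $\eta:\R\to[0,1]$ that equals $0$ near $(-\infty,\tau]$ and $1$ near $[1,\infty)$. Put $\eta_j(x'):=\prod_{i=2}^d\eta(x_i/\tau^j)\,\eta((1-x_i)/\tau^j)$. For $x\in Q$ define
\[
\phi(x):=\begin{cases}l_j^M\,\Psi\big(x_1/l_j,\,1-\eta_j(x')\big)&\text{if }x'\in Z_j,\ j<J,\\ \eta_J(x')\,l_J^M\,\Psi(x_1/l_J,0)&\text{if }x'\in Z_J.\end{cases}
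\]
By \eqref{eq:doubling}, consecutive formulas agree near their common boundary. The function $\phi$ vanishes for $x'$ near $\del Q'$. Since $1/l_j$ is an integer, each line in the $x_1$-direction carries a sum of complete cells. So the extension of $\phi$ by zero belongs to $W^{M,\infty}(\R^d)$. We set
\[
A:=\{x\in Q:\ x'\notin Z_J,\ \del_1^M\phi(x)=1-\theta\}.
\]

\Step{2: Estimates}
Over $Z_j$ we use the variables $y=(x_1/l_j,x'/\tau^j)$. On each period, $l_j^{-M}\phi$ is a fixed linear combination of terms $(y_1-\gamma(y'))_+^M$, where $|y_1-\gamma|\le1$ and the derivatives of $\gamma$ are bounded independently of $j$ and $N$. For $j=J$ there is also a cut-off factor with bounded derivatives. Thus
\[
|\del^\alpha\phi|\le C(l_j/\tau^j)^{|\alpha'|}\qquad\text{on }(0,1)\times Z_j,\quad|\alpha|=M .
\]
The function $\one_A-\theta\one_Q-\del_1^M\phi$ is bounded, and it vanishes unless $x'\in Z_J$. Since $l_J\sim\tau^J$, the first quantity in the proposition is at most
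\[
C\sum_{j\le J}\tau^j\Big(\frac{l_j}{\tau^j}\Big)^{2L}=CN^{-2L}\sum_{j\le J}\Big(\frac{\tau}{(2\tau)^{2L}}\Big)^j\le CN^{-2L}.
\]
For $j<J$, the interfaces over $Z_j$ lie on at most $C/l_j$ graphs of bounded slope. All other interfaces lie in $\del Q$ or in $(0,1)\times\{\delta'=\tau^J\}$. Hence $\Per(A)\le C+CN\sum_j(2\tau)^j\le CN$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}\,(ii)]
In each $Q\in\cW$ with $\ell_Q\ge\eps$, apply Proposition~\ref{prop:branch} with $N=\lceil(\ell_Q/\eps)^{1/(2L+1)}\rceil$. Let $\phi$ be the sum of the resulting potentials and $A$ the union of the sets. The remaining cubes have total volume at most $C\eps$. Lemma~\ref{lem:corrector} gives an admissible $w$ with
\[
\cJ(w,f_A)+\eps|a|\Per(A)\le C\eps+C\eps^{\frac{2L}{2L+1}}\sum_{Q\in\cW}\ell_Q^{\,n+\frac1{2L+1}} .
\]
The sum is finite by \eqref{eq:whitney}.
\end{proof}

\section{Upper bounds for equicompatible wells}\label{sec:equi}

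Now let $p\equiv0$. Denote by $\cR$ the closure of $D(\del)C_c^\infty(\Omega)$ in $L^2(\Omega)$. By \eqref{eq:T}, $Tf$ is admissible for every $f\in\cR$. So a set $A$ with $f_A\in\cR$ has no excess elastic energy, and our task is to find such a set with little perimeter.

\subsection{Reduction to a diffuse phase arrangement}

We first allow intermediate volume fractions.

\begin{definition}[Moderate density]
A measurable function $\rho:\Omega\to(0,1)$ is a moderate density if $\sup\rho<1$ and there is $C$ such that $\sup_{Q^*}\rho\le C\inf_{Q^*}\rho$ for all $Q\in\cW$.
\end{definition}

\begin{proposition}[From densities to sets]\label{prop:sharp}
For every moderate density $\rho$ there are sets $A_Q\subset Q$, $Q\in\cW$, whose union $A$ satisfies
\[
\one_A-\rho\in\cR,\qquad\text{with}\qquad\Per(A_Q)\le C\int_Q\rho^\sigma\,\frac{dx}\delta\quad\text{for all }Q\in\cW.
\]
\end{proposition}

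The choice $\rho=\theta$ would give the bound $\eps|\log\eps|$. To do better, we need a density that is small near most of the boundary.

\begin{proposition}[A density that decays at the boundary]\label{prop:diffuse}
Let $r\ge2$ with $r>n$. Let $s\in[0,\frac12]$, and let $\Omega$ be of class $H^{1+s}$. Then there is a moderate density $\rho$ with
\[
\rho-\theta\in\cR,\qquad\int_\Omega\rho^r\,\delta^{-1-2s}\,dx<\infty .
\]
\end{proposition}

We deduce the upper bounds first and prove the two propositions afterwards.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}\,(iii) and (iv)]
Take $\rho$ from Proposition~\ref{prop:diffuse} and $A$ from Proposition~\ref{prop:sharp}. Then $f_A\in\cR$, so $w:=Tf_A$ is admissible.

For (iii), use $s=0$ and let $A^\eps$ be the union of the $A_Q$ with $\ell_Q\ge\eps$. Then $\cJ(w,f_{A^\eps})\le|a|^2|A\setminus A^\eps|\le C\eps$. By H\"older's inequality and \eqref{eq:whitney},
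\[
\Per(A^\eps)\le C\Big(\int_\Omega\rho^r\frac{dx}\delta\Big)^{\sigma/r}\Big(\int_{\{\delta\ge\eps\}}\frac{dx}\delta\Big)^{1-\sigma/r}\le C|\log\eps|^{1-\sigma/r}.
\]
For $d=2$ the choice $r=2$ gives the exponent $\frac34$. For $d\ge3$ the exponent tends to $1-\frac1d$ as $r\downarrow n$.

For (iv) we may assume $0<s\le\frac12$. Then
\[
\Per(A)\le C\Big(\int_\Omega\rho^r\delta^{-1-2s}dx\Big)^{\sigma/r}\Big(\int_\Omega\delta^{-1+\frac{2s\sigma}{r-\sigma}}dx\Big)^{1-\sigma/r}<\infty,
\]
and $\cJ(w,f_A)=0$.
\end{proof}

\subsection{From densities to sets}

We place one inclusion in each cell of a fine Whitney grid. The volumes of the inclusions are found by a fixed point argument.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The orthogonal complement $\cR^\perp$ consists of all $v\in L^2(\Omega)$ with $D(\del)v=0$ in $\Omega$. These functions are smooth because $D$ is elliptic.

\Step{1: A smoothing operator}
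Let $\Gamma_D$ be a real fundamental solution of $D(\del)$; it is smooth away from the origin. Let $\eta\in C_c^\infty(B_1)$ equal $1$ near the origin. Then $k:=D(\del)((1-\eta)\Gamma_D)$ belongs to $C_c^\infty(B_1)$, and it differs from the Dirac mass by $D(\del)(\eta\Gamma_D)$. So $\int kv\,dx=v(0)$ whenever $D(\del)v=0$ in $B_1$.

For $z\in L^\infty(\Omega)$, set
\[
Sz:=\sum_{Q\in\cW}k_Q*(z\one_Q),\qquad k_Q(x):=(8/\ell_Q)^d\,k(8x/\ell_Q).
\]
The summand belonging to $Q$ is supported in $Q^*$, so $Sz$ is bounded. The mean value property and the homogeneity of $D$ give $\int v\,Sz\,dx=\int vz\,dx$ for $v\in\cR^\perp$. Hence
\begin{equation}\label{eq:S1}
z-Sz\in\cR .
\end{equation}

Divide each $Q\in\cW$ into $N^d$ congruent cubes, which we call cells. If $z$ has mean zero on every cell, then
\[
|k_Q*(z\one_Q)|\le C\frac{\ell_Q}{N}\|\nabla k_Q\|_\infty\int_Q|z|\,dx\le\frac{C}{N|Q|}\int_Q|z|\,dx .
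\]
Write $\|z\|_*:=\|z/\rho\|_{L^\infty(\Omega)}$. Since $\rho$ is moderate and the $Q^*$ have bounded overlap, such $z$ satisfy
\begin{equation}\label{eq:S2}
\|Sz\|_*\le\frac{C_1}N\,\sup_{Q\in\cW}\frac{\int_Q|z|\,dx}{\int_Q\rho\,dx},
\end{equation}
with $C_1$ independent of $N$.

\Step{2: The fixed point}
Choose $\mu\in(0,1)$ with $(1+\mu)\sup\rho\le1$. Given $u$ with $\|u\|_*\le\mu$, place in each cell $Q'$ the concentric cube of volume $\int_{Q'}(\rho+u)\,dx\in(0,|Q'|]$. Let $A(u)$ be the union of these cubes. The function
\[
z(u):=\rho+u-\one_{A(u)}
\]
has mean zero on every cell. Concentric cubes are nested, so
\[
\int_Q|z(u)|\,dx\le4\int_Q\rho\,dx,\qquad\int_Q|z(u)-z(\tilde u)|\,dx\le2\int_Q|u-\tilde u|\,dx .
\]
Fix $N\ge4C_1/\mu$. By \eqref{eq:S2}, the map $u\mapsto Sz(u)$ is a contraction of the ball $\{\|u\|_*\le\mu\}$ into itself. Let $u$ be its fixed point, and put $A:=A(u)$ and $A_Q:=A\cap Q$. By \eqref{eq:S1},
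\[
\rho-\one_A=z(u)-u=z(u)-Sz(u)\in\cR .
\]
A cube of volume $V$ has perimeter $2dV^\sigma$. Therefore $\Per(A_Q)\le CN\ell_Q^n\sup_Q\rho^\sigma$, which gives the stated bound.
\end{proof}

\subsection{A density that decays at the boundary}

From here on we write $x=(x',x_d)$. In a half-space, the function $\phi=-\theta\delta^m/(m!\,D(\nabla\delta))$ solves $\theta+D(\del)\phi=0$. We imitate this formula with a smooth substitute for $\delta$, and we damp $\phi$ wherever the boundary is not flat.

\begin{lemma}[Regularized distance]\label{lem:dist}
Let $s\in[0,\frac12]$, and let $\gamma\in H^{1+s}(\R^n)$ be Lipschitz. There is a smooth function $t$ on $\{x_d>\gamma(x')\}$ with $t\sim x_d-\gamma(x')$, $|\nabla t|\sim1$ and $|\nabla^kt|\le C_kt^{1-k}$ for $k\geq1$, such that
\[
\int_{\{x_d>\gamma(x')\}}|t^{k-1}\nabla^kt|^2\,t^{-1-2s}\,dx<\infty\qquad\text{for all }k\ge2 .
\]
\end{lemma}

\begin{proof}
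Let $G(x',t):=t+\int\psi(y)\gamma(x'-ty)\,dy$. Here $\psi$ is a mollifier whose support is so small that $\frac12\le\del_tG\le\frac32$. Then $|\nabla^kG|\le C_kt^{1-k}$ for $k\geq 1$. The map $(x',t)\mapsto(x',G(x',t))$ is a bi-Lipschitz diffeomorphism from $\{t>0\}$ onto $\{x_d>\gamma(x')\}$.

Define $t(x)$ by $G(x',t(x))=x_d$. Differentiating this relation repeatedly gives the pointwise bounds, and also
\[
t^{k-1}|\nabla^kt|\le C_k\sum_{l=2}^kt^{l-1}|\nabla^lG|(x',t)\qquad\text{for }k\ge2 .
\]
For $l\ge2$, the Fourier transform of $\nabla^lG$ in $x'$ is bounded by $C|\xi'|^l(1+t|\xi'|)^{-l}|\hat\gamma(\xi')|$. By Plancherel's theorem,
\[
\int_0^\infty\!\!\int_{\R^n}|t^{l-1}\nabla^lG|^2\,t^{-1-2s}\,dx'dt\le C\int_{\R^n}|\xi'|^{2+2s}|\hat\gamma|^2d\xi'<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diffuse}]
We measure the flatness of the boundary, dominate it by a slowly varying function, and use this function to damp the potential.

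\Step{1: Flatness coefficients}
Take a smooth partition of unity $\zeta_0,\dots,\zeta_I\ge0$ on $\overline\Omega$ such that $\zeta_0\in C_c^\infty(\Omega)$ and each $\zeta_i$ with $i\ge1$ is compactly supported in a boundary chart. Let $t_i$ be given by Lemma~\ref{lem:dist} in that chart. Then $t_i\sim\delta$ on $\Omega\cap\supp\zeta_i$. For $Q\in\cW$, define
\[
\beta_Q:=\ell_Q+\sum_{i\ge1}\ \sum_{k=2}^{m+1}\ \sup_{Q\cap\supp\zeta_i}\delta^{k-1}|\nabla^kt_i| ,
\]
where the supremum over the empty set is zero. These numbers are bounded.

All but finitely many of the cubes that meet $\supp\zeta_i$ lie in the $i$-th chart and satisfy $t_i\sim\ell_Q$ on $Q$. On such a cube, the Sobolev inequality bounds $\sup_Q|\nabla^kt_i|^2$ by $C\sum_{l=0}^d\ell_Q^{2l-d}\int_Q|\nabla^{k+l}t_i|^2dx$. Lemma~\ref{lem:dist}, \eqref{eq:whitney} and $r\ge2$ therefore give
\begin{equation}\label{eq:beta}
\sum_{Q\in\cW}\beta_Q^r\,\ell_Q^{n-2s}\le C\sum_{Q\in\cW}\beta_Q^2\,\ell_Q^{n-2s}<\infty .
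\end{equation}

\Step{2: A slowly varying majorant}
Fix $\alpha\in(n/r,1)$. Let $\lambda\in(0,1]$ and $\Lambda\ge1$ be parameters. For $x\in\R^d$ and $z>0$, set
\[
b(x,z):=\Lambda\bigg(\sum_{Q\in\cW}\frac{\beta_Q^r\,z^r\,\ell_Q^{\alpha r}}{(z^2+\ell_Q^2+\lambda^2|x-x_Q|^2)^{(1+\alpha)r/2}}\bigg)^{1/r}.
\]
The series converges because $\alpha r>n$. We have
\begin{align}
R^{-\alpha}b(x,z)&\le b(x,Rz)\le R\,b(x,z)&&\text{for }R\ge1,\label{eq:b1}\\
|\nabla_x^kb(x,z)|&\le C_k(\lambda/z)^k\,b(x,z)&&\text{for }k\geq1,\label{eq:b2}\\
b(x,\delta(x))&\ge c\Lambda\beta_Q&&\text{for }x\in Q\in\cW,\label{eq:b3}
\end{align}
with constants independent of $\lambda$ and $\Lambda$. The first two properties follow from the corresponding estimates for each summand. For the third, keep only the summand belonging to $Q$.

Since $r-1-2s\ge0$ and $\delta(x)\le C(\ell_Q+|x-x_Q|)$, we also obtain
\begin{equation}\label{eq:b4}
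\begin{aligned}
\int_\Omega b(x,\delta(x))^r\delta^{-1-2s}dx&\le C_{\lambda,\Lambda}\sum_Q\beta_Q^r\ell_Q^{\alpha r}\int_{\R^d}\frac{dx}{(\ell_Q+|x-x_Q|)^{1+2s+\alpha r}}\\
&\le C_{\lambda,\Lambda}\sum_Q\beta_Q^r\,\ell_Q^{n-2s}<\infty .
\end{aligned}
\end{equation}
Here we used $1+\alpha r>d$ and \eqref{eq:beta}.

\Step{3: A one-dimensional profile}
We claim that there is $C_0$ with the following property. For every $R\ge4$ there is $\Theta\in C^\infty(\R)$ with
\[
\Theta(t)=0\ \text{ for }t\le1,\qquad\Theta(t)=\frac{t^m}{m!}\ \text{ for }t\ge R,\qquad\Theta^{(m)}\le1+\frac{C_0}R,
\]
and $\Theta^{(m)}\ge0$ if $R\ge C_0$.

To see this, integrate $m$ times a smooth function that increases from $0$ to $1$ on $[1,2]$. For $t\geq2$ the result is $t^m/m!+\pi(t)$, with a polynomial $\pi$ of degree less than $m$. Now subtract $\eta(t/R)\pi(t)$, where $\eta$ is smooth, vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. The $m$-th derivative of this correction is supported in $[R/2,R]$ and bounded by $C_0/R$.

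We fix $R\ge4$ so large that
\begin{equation}\label{eq:R}
C_0R^{\alpha-1}\le\tfrac12,\qquad\theta(1+C_0/R)<1 .
\end{equation}
Until $\lambda$ and $\Lambda$ are chosen, constants may depend on $R$ but not on these two parameters.

\Step{4: The potential}
For $j\in\mathbb Z$, let $z_j:=R^{-j}$ and $\Theta_j(t):=z_j^m\Theta(t/z_j)$. Put
\[
\omega_j(x):=\frac{b(x,z_j)}{1+b(x,z_j)},\qquad\omega(x):=\frac{b(x,\delta(x))}{1+b(x,\delta(x))} .
\]
In the $i$-th chart we define, on the layer $\{z_j\le t_i\le z_{j-1}\}$,
\[
\phi_i:=-\frac{\theta}{D(\nabla t_i)}\Big[(1-\omega_j)\,\Theta_j(t_i)+(1-\omega_{j+1})\Big(\frac{t_i^m}{m!}-\Theta_j(t_i)\Big)\Big].
\]
On $\{t_i=z_j\}$, the brackets of both adjacent layers agree to infinite order with $(1-\omega_{j+1})t_i^m/m!$. So $\phi_i$ is smooth. Let
\[
\phi:=\sum_{i\ge1}\zeta_i\phi_i,\qquad\rho:=\theta+D(\del)\phi .
\]
Consider a point of $Q\cap\supp\zeta_i$ in the $j$-th layer. There $z_j\sim z_{j+1}\sim\delta$. For $l\in\{j,j+1\}$ and $1\le k\le m$, the properties \eqref{eq:b1}--\eqref{eq:b3} imply
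\begin{equation}\label{eq:omega}
\omega_l\sim\omega,\qquad\omega_{j+1}\le R^\alpha\omega_j,\qquad\delta^k|\nabla^k\omega_l|\le C\lambda\,\omega,\qquad\beta_Q(1-\omega_l)\le\frac C\Lambda\,\omega .
\end{equation}
In particular $|\nabla^k\phi|\le C\delta^{m-k}$ for $k\le m$. Cutting $\phi$ off at distance $\tau$ from $\del\Omega$ therefore changes $D(\del)\phi$ by a bounded function on a set of measure $O(\tau)$. Letting $\tau\to0$ shows that $\rho-\theta\in\cR$.

\Step{5: Bounds for the density}
Expand $D(\del)(\zeta_i\phi_i)$ by the product and chain rules. The terms in which $\Theta_j$ or $t^m/m!$ is differentiated $m$ times produce the factor $D(\nabla t_i)$. They add up to $-\theta\zeta_i(1-\mu_i)$, where
\[
\mu_i:=\vartheta\,\omega_j+(1-\vartheta)\,\omega_{j+1},\qquad\vartheta:=\Theta^{(m)}(t_i/z_j).
\]
By \eqref{eq:omega}, each term that contains a derivative of $\omega_j$ or $\omega_{j+1}$ is bounded by $C\lambda\omega$. Each remaining term contains a factor $1-\omega_l$, together with a derivative of $\zeta_i$ or a derivative of $t_i$ of order between $2$ and $m+1$. It is therefore bounded by $C\beta_Q(1-\omega_l)\le C\omega/\Lambda$. Altogether,
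\begin{equation}\label{eq:rho}
|\rho-\rho_0|\le C(\lambda+\Lambda^{-1})\,\omega,\qquad\text{where }\rho_0:=\theta\zeta_0+\theta\sum_{i\ge1}\zeta_i\mu_i .
\end{equation}

If $\vartheta\le1$, then $\mu_i$ lies between $\omega_j$ and $\omega_{j+1}$. If $\vartheta>1$, then \eqref{eq:R} and \eqref{eq:omega} give
\[
\tfrac12\omega_j\le\omega_j-\frac{C_0}R\omega_{j+1}\le\mu_i\le\Big(1+\frac{C_0}R\Big)\omega_j .
\]
On $\supp\zeta_0$ we have $\omega\sim1$, by \eqref{eq:b3} and $\beta_Q\ge\ell_Q$. Hence $\rho_0\sim\omega$ and $\rho_0\le\theta(1+C_0/R)<1$ throughout $\Omega$.

Now choose $\lambda$ small and $\Lambda$ large. Then \eqref{eq:rho} yields $\rho\sim\omega$ and $\sup\rho<1$. By \eqref{eq:b1} and \eqref{eq:b2}, the values of $\omega$ on each $Q^*$ are uniformly comparable, so $\rho$ is moderate. The integral bound follows from \eqref{eq:b4}.
\end{proof}

\section{A Lipschitz domain with a logarithmic correction}\label{sec:rough}

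Let $\cA$ be a model operator and let the wells be equicompatible. By Theorem~\ref{thm:models}, $a$ is a nonzero multiple of an orthogonal matrix. Let $\Gamma$ be the radial fundamental solution of $-\Delta$, and put $U:=\Gamma*f_A$. By \eqref{eq:proj}, we have $Tf_A=\pm a\nabla^2U$ outside $\Omega$. Admissible fields vanish there, so
\begin{equation}\label{eq:exterior}
\cJ(w,f_A)\ge c\,\|\nabla^2U\|^2_{L^2(\R^d\setminus\Omega)} .
\end{equation}
We show that, if the right-hand side is small, both phases must be present near every dent in the boundary. We then construct a Lipschitz graph with dents on many scales.

\subsection{The cost of a single dent}

\begin{lemma}\label{lem:dent}
Let $\nu\in(0,\frac1{2d}]$. There are $\beta_0,c>0$, depending only on $\nu,\theta,d$, such that the following holds for $0<\beta\le\beta_0$. Let $e$ be a unit vector, $\HH:=\{x\cdot e>0\}$ and $B:=B_{1/4}(0)$. Let $\Omega$ be any bounded open set with
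\[
\Omega\cap B\subset\HH\setminus B_{\beta/4}(0),\qquad|(B\cap\HH)\setminus\Omega|\le2^d\beta^{1+2n\nu}.
\]
If $A\subset\Omega$ is measurable and $\|\nabla^2U\|_{L^2(\R^d\setminus\Omega)}\le\beta^{d+4}$, then
\[
\min\{|B\cap A|,\ |(B\cap\Omega)\setminus A|\}\ge c\beta^{1+n\nu}.
\]
\end{lemma}

\begin{proof}
We test $f_A$ against a harmonic function that has a pole inside the dent.

\Step{1: The test function}
Fix an integer $I\ge4/\nu$. Let $s:=\beta^\nu$ and $\tau:=\beta/8$. For small $\beta$ we have $Is\le\frac18$. Let $l_1,\dots,l_I$ be the Lagrange basis polynomials for the nodes $-s,-2s,\dots,-Is$. Define
\[
v(x):=\sum_{i=1}^Ic_i\,\Gamma(x+ise)-\frac{\Gamma(x-\tau e)-\Gamma(x+\tau e)}{\tau},\qquad c_i:=\frac{l_i(\tau)-l_i(-\tau)}{\tau}.
\]
We have $|c_i|\le C/s$ and $\sum_ic_i=0$. So the sum is bounded by $Cs^{-n}$ in $\HH$. The subtracted fraction is nonnegative in $\HH$, because $\Gamma$ is radially decreasing. Thus
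\begin{equation}\label{eq:v1}
v\le Cs^{-n}\qquad\text{in }\HH .
\end{equation}
Moreover, $\tau v(x)$ is the difference of the interpolation errors of $t\mapsto\Gamma(x-te)$ at $t=\pm\tau$. For $x\notin B$ this gives $|v(x)|\le C\tau^{-1}s^I|x|^{2-d-I}$, and an analogous bound for $\nabla v$. Hence
\begin{equation}\label{eq:v2}
\int_{\R^d\setminus B}|v|\,dx\le C\beta^3 .
\end{equation}
The distribution $\Delta v$ consists of a point mass $1/\tau$ at $\tau e$ and of point masses outside $\overline\HH$. The decay of $v$ allows us to test it with $\frac12(x\cdot e)_+^2$, which gives $\int_\HH v\,dx=\tau/2$. By \eqref{eq:v1}, \eqref{eq:v2} and the assumptions on $\Omega$,
\begin{equation}\label{eq:v3}
\int_{B\cap\Omega}v\,dx\ge\frac\tau2-C\beta^3-Cs^{-n}\beta s^{2n}\ge\frac\tau4
\end{equation}
for small $\beta$.

\Step{2: Testing the phase arrangement}
We have
\[
\int f_Av\,dx=\sum_ic_i\,U(-ise)-\frac{U(\tau e)-U(-\tau e)}\tau .
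\]
The right-hand side vanishes for affine $U$. It is therefore bounded by $C\beta^{-1}$ times the supremum of $|\nabla^2U|$ on the segment from $-Ise$ to $\tau e$. Balls of radius $\tau$ centered on this segment do not meet $\Omega$, so $\nabla^2U$ is harmonic in them. By the mean value property, the supremum is at most $C\beta^{-d/2}\beta^{d+4}$.

Together with \eqref{eq:v2}, this gives $|\int_Bf_Av\,dx|\le C\beta^3$. By \eqref{eq:v3},
\[
\int_{B\cap A}v\,dx\ge\frac{\theta\tau}4-C\beta^3,\qquad\int_{(B\cap\Omega)\setminus A}v\,dx\ge\frac{(1-\theta)\tau}4-C\beta^3 .
\]
The claim now follows from \eqref{eq:v1}.
\end{proof}

\subsection{A graph with dents on many scales}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
By Theorem~\ref{thm:main}\,(iii), only the lower bound needs proof. We build one piece of the boundary, assemble the domain from such pieces, and then add up the perimeter forced by all dents.

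\Step{1: One patch}
Let $\nu\in(0,\frac1{2d}]$, let $k$ be an integer that is large in terms of $\nu$ and $d$, and let $Q_0\subset\R^n$ be a cube of side $\ell_0\le1$. Set
\[
\beta:=2^{-k},\qquad\omega:=\begin{cases}\beta^{2\nu}&\text{if }d=2,\\ \beta&\text{if }d\ge3,\end{cases}\qquad N:=\lfloor2^{-n-2}\beta^{-2}\omega^{2-n}\rfloor,\qquad\ell_j:=\beta^{(d+2)j}\ell_0 .
\]
Then $\beta\le\omega\le\beta^{2\nu}\le\frac12$. Also $N\sim\beta^{-r_\nu}$, where $r_\nu:=2-2\nu$ if $d=2$ and $r_\nu:=n$ if $d\ge3$.

Start with $\gamma_0:=0$ and $\cF_0:=\{Q_0\}$. For $0\le j<N$, add a pyramid to each cube of $\cF_j$:
\[
\gamma_{j+1}(x'):=\gamma_j(x')+\sum_{Q\in\cF_j}\beta\ell_j\Big(1-\frac{|x'-x_Q|_\infty}{\omega\ell_j}\Big)_+ .
\]
Then divide the cubes of $\cF_j$ into cubes of side $\ell_{j+1}$. Let $\cF_{j+1}$ consist of those on which $\gamma_{j+1}$ is affine with $|\nabla\gamma_{j+1}|\le1$. The pyramids have slope $\beta/\omega\le1$. Hence $\gamma_N$ is $2$-Lipschitz. It vanishes outside $Q_0$, and $0\le\gamma_N\le1$.

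We claim that
\begin{equation}\label{eq:survive}
\sum_{Q\in\cF_j}|Q|\ge\tfrac12|Q_0|\qquad\text{for }0\le j<N .
\end{equation}
Each pyramid is added where the previous function is affine. So the increments $\nabla(\gamma_{j+1}-\gamma_j)$ are orthogonal in $L^2$, and
\[
\int|\nabla\gamma_N|^2dx'\le N(\beta/\omega)^2(2\omega)^n|Q_0|\le\tfrac14|Q_0| .
\]
Discarded cubes are never modified again. Those discarded because the slope exceeds $1$ therefore have total measure at most $\frac14|Q_0|$. A pyramid is affine away from a bounded number of hyperplanes. So the cubes discarded because $\gamma_{j+1}$ is not affine have total measure at most $CN\beta^{d+2}|Q_0|$, which is less than $\frac14|Q_0|$ for large $k$. This proves \eqref{eq:survive}.

\Step{2: The domain}
Let $\nu$ run through a sequence tending to zero. For each $\nu$ and all $k\ge k_0(\nu)$, choose cubes $Q_0^{\nu,k}\subset(0,1)^n$ of side $c_\nu k^{-2}$. If the constants $c_\nu>0$ are small enough, all these cubes can be taken pairwise disjoint. Let $\gamma$ be the sum of the corresponding functions from Step~1. It is $2$-Lipschitz, so
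\[
\Omega:=\{x:\ x'\in(-2,2)^n,\ \gamma(x')<x_d<2\}
\]
is a bounded Lipschitz domain.

\Step{3: The perimeter forced by one patch}
Fix $\nu$, take $k$ large, and use the notation of Step~1 for the patch $Q_0^{\nu,k}$. We show that every competitor in \eqref{eq:reduced} satisfies
\begin{equation}\label{eq:alt}
\cJ(w,f_A)\ge\ell_N^{2d}\qquad\text{or}\qquad\Per(A;\Omega)\ge c\,k^{-2n}N\beta^{(1+n\nu)\sigma},
\end{equation}
with $c$ independent of $k$. Assume that the first inequality fails.

Let $j<N$ and $Q\in\cF_j$. Move the point $(x_Q,\gamma_j(x_Q))$ to the origin and dilate by $1/\ell_j$. Let $\HH$ be the half-space above the affine function $\gamma_j|_Q$. We check the assumptions of Lemma~\ref{lem:dent} in these coordinates, where
\[
\gamma_{j+1}\le\gamma\le\gamma_{j+1}+2\beta^{d+3}\qquad\text{on }Q .
\]
If $|x|<\beta/4$, then $x_d-\gamma_j(x')\le\sqrt2\beta/4$, while the pyramid has height at least $3\beta/4$ at $x'$. So $\Omega\cap B\subset\HH\setminus B_{\beta/4}(0)$. Next,
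\[
|(B\cap\HH)\setminus\Omega|\le\beta(2\omega)^n+2\beta^{d+3}\le2^d\beta^{1+2n\nu}.
\]
Finally, by \eqref{eq:exterior}, the exterior norm of $\nabla^2U$ after rescaling is at most $C\ell_j^{-d/2}\ell_N^d\le C\ell_N$. This is less than $\beta^{d+4}$ for large $k$.

Lemma~\ref{lem:dent} therefore applies. In the original coordinates, both phases occupy a volume of at least $c\beta^{1+n\nu}\ell_j^d$ in $\{x'\in Q,\ 0<x_d-\gamma(x')<\ell_j\}$. Removing the bottom layer of thickness $\ell_{j+1}$ removes only the volume $\beta^{d+2}\ell_j^d$. So the same bound, with a smaller $c$, holds in
\[
V_Q:=\{x:\ x'\in\operatorname{int}Q,\ \ell_{j+1}<x_d-\gamma(x')<\ell_j\}\subset\Omega .
\]
The sets $V_Q$ are uniformly bi-Lipschitz images of cubes of side $\ell_j$. The relative isoperimetric inequality gives $\Per(A;V_Q)\ge c\beta^{(1+n\nu)\sigma}|Q|$. These sets are pairwise disjoint, also across different generations. Summing over $Q$ and $j$ and using \eqref{eq:survive} proves \eqref{eq:alt}.

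\Step{4: Choice of the patch}
For fixed $\nu$ we have $|\log\ell_N|\sim k2^{kr_\nu}$. Given a small $\eps$, take the largest $k$ with $\ell_N^{2d}\ge\eps^{1/2}$. Then $k\to\infty$ as $\eps\to0$, and $|\log\eps|\sim k2^{kr_\nu}$. By \eqref{eq:reduced} and \eqref{eq:alt},
\[
\cE(\eps)\ge\min\big\{\eps^{1/2},\ c\,\eps\,k^{-2n}\,2^{k(r_\nu-(1+n\nu)\sigma)}\big\}.
\]
Consequently,
\[
\liminf_{\eps\to0}\frac{\log(\cE(\eps)/\eps)}{\log|\log\eps|}\ge1-\frac{(1+n\nu)\sigma}{r_\nu}.
\]
As $\nu\to0$, the right-hand side tends to $1-\sigma/\max\{2,n\}=\kappa_d$. This proves the asymptotic formula. A minimizer for $\eps=0$ with finite surface energy would give $\cE(\eps)\le C\eps$, so none exists.
\end{proof}

\end{document}
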